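# The maximum mass of quark stars in $R^2$ gravity: analytic bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the maximum mass of static quark stars in $f(R)=R+\alpha R^2$ gravity with its general-relativistic value $M_0$. For the MIT bag model with bag constant $B$ we prove that $M_0<M_{\max}(\alpha)\le M_0\sqrt{1+64\pi\alpha B}$ for every $\alpha>0$, and that the upper bound is exact to first order in $\alpha$. For more general self-bound matter we give a condition on the trace anomaly under which the maximum mass grows at least linearly at small $\alpha$. The condition holds for perturbative-QCD strange stars with renormalization scale $X=3$, $3.2$ and $4$. The only numerical inputs are published central values of maximum-mass stars in General Relativity.

## 1 Introduction

If strange quark matter is the ground state of the strong interaction, some compact stars may be self-bound [1, 2]. Their maximum mass is the prediction most easily confronted with observation, and it depends on the theory of gravity as well as on the equation of state (EoS).

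The simplest extension of General Relativity (GR) in which to study this dependence is the Starobinsky model, $f(R)=R+\alpha R^2$ with $\alpha>0$ [3]. Even the sign of the effect is not obvious. The extra scalar field adds an attractive force, but it also weakens the effective Newton constant inside matter.

Existing answers are numerical, and they differ. A perturbative treatment gave lighter quark stars than GR [4]. Integrating the full equations at $\alpha=1$ and $10$, in units of $r_g^2$ with $r_g=1.477$ km, gave heavier ones. This was found for linear equations of state by Astashenok, Capozziello and Odintsov [5], and for perturbative QCD (pQCD) by Jiménez, Pretel, Fraga, Jorás and Reis [6]. For hadronic matter the maximum mass first falls below the GR value and exceeds it only at larger $\alpha$ [7], so a few sampled couplings cannot settle the sign. Analytic work has treated the surface boundary layer [8], Buchdahl-type limits [9] and the scalar charge [10]. We know of no earlier proof that the maximum mass increases.

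In this work we prove that for the bag model it does so at every $\alpha>0$, and we bound the increase by a formula that is sharp as $\alpha\to0$. For the pQCD strange stars of Ref. [6] we prove an increase at all sufficiently small $\alpha$. The method compares two stars as functions of the enclosed enthalpy, in variables adapted from Bondi's [11].

Section 2 describes the matter. Section 3 sets up the structure equations, constructs stars and derives the comparison lemma. Section 4 contains the theorems, and Sec. 5 discusses their scope. We use $G=c=1$.

## 2 Self-bound quark matter

Write $\tau(p)=\rho-3p$ for the trace anomaly and $H(p)=\rho+p=4p+\tau$. A prime denotes $d/dp$. We assume:

**(A)** $\tau$ is smooth for $p\ge0$, $\tau(0)>0$, and either $\tau$ is constant or $\tau'>0$ everywhere.

In particular $H'\ge4$. In GR, replacing $H(p)$ by $\nu H(p/\nu)$ multiplies all masses and radii by $\nu^{-1/2}$. The derivative of the rescaled function at $\nu=1$ is $H'\mathcal B$, where

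$$\mathcal B(p)=H/H'-p. \tag{2.1}$$

**Bag model.** Here $\tau=4B$ and $\mathcal B=B$. With $B_{60}=B/(60\ \mathrm{MeV\,fm^{-3}})$, the GR maximum mass is $M_0=1.964\,B_{60}^{-1/2}M_\odot$. It is attained at $\rho_c=2.059\times10^{15}B_{60}\ \mathrm{g\,cm^{-3}}$, that is, at $p_c\simeq5.08B$ [12, Table 1]. Our proofs use only the fact that $p_c\le6B$.

**Perturbative QCD.** The Fraga–Kurkela–Vuorinen (FKV) pressure [13] is

$$p=p_{\rm SB}(\mu)\Big(c_1-\frac{a}{\mu-b}\Big),\qquad p_{\rm SB}\propto\mu^4 .$$

Here $\mu$ is the baryon chemical potential in GeV, $c_1=0.9008$, $a=0.5034X^{-0.3553}$ and $b=1.452X^{-0.9101}$. It follows that

$$\tau=\frac{p_{\rm SB}\,a\mu}{(\mu-b)^2},\qquad \gamma\equiv\frac{d\ln\tau}{d\ln\mu}=3-\frac{2b}{\mu-b}.$$

Put $n=bc_1/a$. At $p=0$ one has $\gamma=3-2n$, so (A) holds for $X\ge2.7$.

The condition that we shall need is $\tau<8\mathcal B$. Since $\tau'=\gamma\tau/H$, it is equivalent to $\gamma(2-\tau/H)<4$. It therefore holds when $\gamma\le2$, that is, when $\mu\le3b$. The ratio $\rho/\tau$ increases with $\mu$ and equals $4n-1$ at $\mu=3b$. For the GR maximum-mass stars in Table 1 of Ref. [6], where $\tau_c=R_c/8\pi$, we obtain:

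| $X$ | 3 | 3.2 | 4 |
|---|---|---|---|
| $\rho_c/\tau_c$ | 3.26 | 3.22 | 3.11 |
| $4n-1$ | 4.65 | 4.45 | 3.82 |

Thus $\tau<8\mathcal B$ throughout these three stars.

## 3 Structure equations in $R^2$ gravity

A *star* is a static, spherically symmetric, asymptotically flat solution with a regular center. It consists of a ball of fluid with $p>0$, bounded by a surface where $p=0$, with vacuum outside. The Ricci scalar and its radial derivative are continuous, and $R\to0$ at infinity. We denote the asymptotic mass by $M$ and its supremum over all stars by $M_{\max}(\alpha)$. Subscripts $c$ and $s$ refer to the center and to the inner side of the surface.

### 3.1 Einstein frame

Set

$$\chi=2\alpha R,\qquad \eta=\frac1{1+\chi},\qquad x=1-\eta,\qquad \kappa^2=\frac1{6\alpha}.$$

The physical metric multiplied by $1+\chi$ is written as $-e^{2\psi}dt^2+e^{2\lambda}dr^2+r^2d\Omega^2$, with $e^{-2\lambda}=1-2m/r$. Let $d\ell=e^\lambda dr$. A subscript $\ell$ denotes $d/d\ell$, and a dot denotes $r\,d/dr$. Define

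$$g=\frac{\eta_\ell}{\eta},\qquad K=\frac{3g^2}{32\pi},\qquad V=\frac{3\kappa^2x^2}{32\pi},\qquad A=r^2e^\psi,\qquad \theta=\frac{A_\ell}{A}.$$

The total radial pressure is $\Pi=\eta^2p+K-V$, and the fluid enthalpy density is $h=\eta^2H$. The field equations [7] are

$$\dot m=4\pi r^3(\eta^2\rho+K+V),\qquad y\equiv\dot\psi=\frac{m+4\pi r^3\Pi}{r-2m},\qquad p_\ell=-H\Big(\psi_\ell+\frac g2\Big), \tag{3.1}$$

$$g_\ell+\theta g=S\equiv\eta^2\Big(\frac{8\pi}{3}\tau-\kappa^2\chi\Big). \tag{3.2}$$

Outside the fluid $\rho=p=\tau=H=0$. GR corresponds to $\eta=1$ and $K=V=0$. These equations imply

$$(K-V)_\ell=\tfrac12\tau\eta^2g-2K\theta,\qquad \dot\Pi=-hy-2K(2+y). \tag{3.3}$$

The Raychaudhuri equation for the radial spacelike geodesics gives

$$\theta_\ell=-\psi_\ell^2-\frac{2r_\ell^2}{r^2}-8\pi\Big[\tfrac12\eta^2(\rho-p)+2K+V\Big]\le-\frac{\theta^2}{3}. \tag{3.4}$$

Our main variable is the enclosed enthalpy

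$$w=m+\frac{4\pi}{3}r^3\Pi,\qquad \dot w=\frac{4\pi}{3}r^3\big[h(3-y)+2K(1-y)\big]. \tag{3.5}$$

With $z=w/r$, $v=4\pi r^2\Pi$, $q=\pi r^2h$ and $k=4\pi r^2K$, one finds

$$y=\frac{z+2v/3}{1-2z+2v/3},\qquad 1-y=(1-3z)e^{2\lambda},\qquad 1+2y=(1+2v)e^{2\lambda}, \tag{3.6}$$

$$\dot y=(1-y)(1+2y)-e^{2\lambda}\big[1-4q(1+y)+2k(1-y)\big]. \tag{3.7}$$

### 3.2 Monotone stars

We call a solution with a regular center *monotone* as long as $\chi$, $g$ and $\Pi$ are positive.

**Lemma 1.** *If $H'\ge4$, then along a monotone solution, and inside a GR star, $q\le1/7$ and $0<y<1$. Hence $m/r\le z<1/3$, and $w$ increases strictly with $r$.*

*Proof.* Clearly $y>0$, and $y\ge z/(1-2z)$ by (3.6). While $y<1$, Eqs. (3.1) and (3.5) give

$$\dot q\le q(2-4y),\qquad \dot z\ge\tfrac43q(3-y)-z .$$

Let $Q(z)=\frac27z(3-4z)$, so that $Q(1/4)=1/7$. Near the center $q\simeq3z/4<Q$. On the curve $q=Q(z)$ with $z\le1/4$, the resulting upper bound on $\dot q-\dot Q$ decreases with $y$. Evaluating it at $y=z/(1-2z)$ gives

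$$\dot q-\dot Q\le-\frac{2z\,(27-402z+1776z^2-1792z^3)}{147(1-2z)}<0 .$$

Indeed, the minimum of the cubic on $[0,1/4]$ lies at $z\simeq0.145$ and exceeds $1/2$. For $z>1/4$ we have $y>1/2$, so $q$ cannot increase. Thus $q\le1/7$ as long as $y<1$.

Next consider the line $q+y/7=1/4$, with $q\le1/7$ and $y\le1$. On it $y\ge3/4$, $q\ge3/28$ and $4q(1+y)\le1$. Hence $\dot q\le-3/28$, and $\dot y\le5/8$ by (3.7). So $\dot q+\dot y/7<0$, and the line is never reached. At a first point with $y=1$ we would then have $q\le3/28$ and $\dot y=-e^{2\lambda}(1-8q)<0$, which is impossible. The jump of $q$ to zero at the surface preserves these inequalities. ∎

A solution that is monotone for all $r$ is a star. Its fluid ends at a finite radius because $q\le1/7$ and $h\ge\eta_c^2\tau(0)$. Outside, $\Pi>0$ means $g>\kappa x$, so $x$ decays exponentially. By (3.2), $Ag$ decreases there. Its limit must be zero, so $g$ also decays exponentially. Therefore $m$ and $w$ tend to the same limit $M$, which is the mass in both frames.

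For such a star define

$$\Delta(r)=\int_r^\infty2K(2+y)\frac{dr}{r}=\int_r^\infty2K\theta\,d\ell .$$

Then $\Pi_s=K_s-V_s=\Delta(r_s)$. Outside the fluid, $m+4\pi r^3\Pi$ has dot-derivative $-8\pi r^3(V+Ky)<0$, and so

$$0<M-w_s\le\frac{8\pi}{3}r_s^3\,\Pi_s. \tag{3.8}$$

**Lemma 2.** *Let $I\subset(0,\infty)$ be a compact interval. Take the bag model with any $\alpha>0$, or any EoS obeying (A) with $\alpha$ small. There is a connected set of central data $(\Pi_c,\chi_c)$, projecting onto $I$, all of which give monotone stars. As $\alpha\to0$ they satisfy $\chi_c=O(\alpha)$.*

*Proof.* The central pressure is $p_c=(1+\chi_c)^2\Pi_c+\chi_c^2/64\pi\alpha$. Let $\chi_1(\Pi_c)$ be the first value of $\chi_c$ at which $S_c=0$. For the bag model $\chi_1=64\pi\alpha B$. In the other case the implicit function theorem shows that $\chi_1$ is continuous and $O(\alpha)$.

For $0<\chi_c<\chi_1$ the solution starts out monotone. While it remains so, $p$ and $\chi$ decrease, $K\le\Pi_c+V_c$, and Lemma 1 excludes horizons. The surface is crossed with $p_\ell<0$, so solutions depend continuously on their data. A solution is thus either a monotone star or reaches a first zero of $\chi$, $g$ or $\Pi$.

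If $\chi=0$ at that point, then $g>0$. Inside the fluid this is because $g=0$ would give $g_\ell=S>0$, and outside it follows from uniqueness. Then $\Pi>0$ as well. The data with this outcome form an open set $\mathcal O$.

Suppose instead that $\chi>0$ at that point. A zero of $\Pi$ is transversal by (3.3). The function $g$ can vanish first only strictly inside the fluid, since $\Pi=K-V$ elsewhere. Its zero is also transversal, because $g=g_\ell=0$ would require $S=0$. For the bag model this contradicts $\chi<\chi_1$. For $\tau'>0$ it gives $g_{\ell\ell}<0$, which contradicts $g>0$ just before. These data therefore form an open set $\mathcal U$, disjoint from $\mathcal O$.

Data near $\chi_c=0$ lie in $\mathcal O$, because $S_c>0$ there. At $\chi_c=\chi_1$ the bag solution has constant $\chi$, and $\Pi$ changes sign while $\eta^2p=V>0$. If $\tau'>0$, then $S$ and $g$ become negative immediately. In both cases nearby data lie in $\mathcal U$.

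We now use a standard fact of plane topology. If two disjoint open subsets of a rectangle contain its top and bottom sides, their complement contains a connected set joining the other two sides. This is the required set. ∎

**Lemma 3.** *Every bag-model star is monotone and has $\chi<\epsilon\equiv64\pi\alpha B$.*

*Proof.* The trace equation in the physical frame is $6\alpha\Box R=R-8\pi\tau$. The maximum principle gives $0<R<32\pi B$. So the Einstein frame exists, and we use $\ell$ as its radial coordinate.

Inside the fluid $S>0$, hence $g>0$. Outside, $Ag$ decreases, so a zero of $g$ would prevent $\chi\to0$. Also $\theta>0$, since otherwise (3.4) would make $\theta$ diverge at finite $\ell$. By (3.3), $\Pi=K-V$ decreases outside the fluid. Its limit is zero, so it is positive there.

Take the maximal outer interval on which $\Pi>0$. The constraint $r_\ell^2+2rr_\ell\psi_\ell=1+8\pi r^2\Pi$ gives $r_\ell>0$ on it. Moreover $m>0$ on it. Otherwise $r_\ell^2=1-2m/r\ge1$ would persist inward, and $m$ would be negative at the center. Thus $y>0$ and $\Pi$ increases inward, so the interval reaches the center. ∎

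### 3.3 Comparison of two stars

Combining (3.3) and (3.5) eliminates the equation of state:

$$d\Pi=-F\,dw-\frac{12K}{3-y}\frac{dr}{r},\qquad F(w,r,\Pi)=\frac{3}{4\pi r^3}\frac{y}{3-y}=\frac{3}{4\pi r^3}\,\frac{z+2v/3}{3-7z+4v/3}. \tag{3.9}$$

For $z<1/3$ and $\Pi\ge0$, the function $F$ decreases with $r$, and it is increasing and concave in $\Pi$.

Consider two stars, each either monotone or a GR star as in Lemma 1. Outside a GR star we set $w=M$. We say that star 1 *touches* star 2 on $[0,r_0]$ if $\max_{[0,r_0]}w_1/w_2=1$. The value of this ratio at $r=0$ is $h_{1c}/h_{2c}$. Let $r_*$ be a point where the maximum is attained, and let $w_*$ be the common value of $w$ there.

**Lemma 4.** *Suppose that star 1 touches star 2, and that $w_2$ increases strictly on $[0,r_0]$.*

*(a) At $r_*$, with limits taken from the left,*

$$h_1(3-y_1)+2K_1(1-y_1)\ge h_2(3-y_2)+2K_2(1-y_2).$$

*(b) Regard $D=\Pi_1-\Pi_2$ as a function of $w$. For $w_*\le w<\min(M_1,w_2(r_0))$,*

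$$D(w)\ge e^{-\Gamma}D(w_*)-\Delta_1(r_*),\qquad \Gamma=\int_{w_*}^w\partial_\Pi F(w,r_2,\Pi_2)\,dw<\infty .$$

*(c) Fix $r$ and $z<1/3$, and let $Y(\Pi)$ be the increasing function $y$ in (3.6). If $\mathcal H>0$, $\mathcal H'\ge4$ and $\pi r^2\mathcal H(p_0)\le1/7$, then $\mathcal H(p)[3-Y(p)]$ increases strictly on $[0,p_0]$.*

*Proof.* Part (a) is the inequality $\dot w_1\ge\dot w_2$, or the equality of $h_1$ and $h_2$ if $r_*=0$.

For (b), note that $r_1(w)\ge r_2(w)$. The properties of $F$ then give

$$F(w,r_1,\Pi_1)-F(w,r_2,\Pi_2)\le D\,\partial_\Pi F(w,r_2,\Pi_2).$$

Also $12/(3-y)\le2(2+y)$ for $0\le y\le1$. Inserting both in (3.9) and using the integrating factor $e^\Gamma$ proves the inequality. The integral $\Gamma$ converges at the center because $\partial_\Pi F=O(1/r)$ and $w\sim r^3$.

For (c), $Y'=\frac{8\pi}{3}r^2(1-y)e^{2\lambda}\le8\pi r^2$. The derivative of the product is therefore at least $8-8/7$. ∎

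## 4 Analytical results

**Theorem 1.** *For the bag model and every $\alpha>0$:*

*(i) every star has $M<M_0\sqrt{1+64\pi\alpha B}$;*

*(ii) for every GR star with central pressure $\bar p_c\le6B$, there is a strictly heavier star in $R^2$ gravity.*

*Since the GR maximum is attained at $p_c\simeq5.08B$, it follows that*

$$M_0<M_{\max}(\alpha)\le M_0\sqrt{1+64\pi\alpha B}. \tag{4.1}$$

**Theorem 2.** *Assume (A). Let a GR star have mass $\bar M$ and central pressure $\bar p_c$, and suppose that $\tau<8\mathcal B$ on $[0,\bar p_c]$. Then, as $\alpha\to0$,*

$$M_{\max}(\alpha)\ge\bar M\,[1+C\alpha+o(\alpha)],\qquad C=16\pi\min_{[0,\bar p_c]}\tau\Big(1-\frac{\tau}{8\mathcal B}\Big)>0. \tag{4.2}$$

By Sec. 2, Theorem 2 applies to the maximum-mass FKV stars with $X=3$, $3.2$ and $4$. For the bag model $C=32\pi B$, and together with (4.1) this gives the exact slope:

$$M_{\max}(\alpha)=M_0\,[1+32\pi\alpha B+o(\alpha)]. \tag{4.3}$$

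### 4.1 The scalar field of a bag-model star

Inside the fluid we can write

$$h=4(\Pi+\beta),\qquad \beta=B\eta^2+V-K,$$

so $\beta$ acts as a position-dependent bag constant. Put $P=B\eta_s^2$. Equation (3.3) and the relation $K_s-V_s=\Delta(r_s)$ give

$$\beta(r)=P-\Delta(r),\qquad \beta(r)\ge\beta_c=B\Big[\eta_c^2+\frac{(1-\eta_c)^2}{\epsilon}\Big]\ge\frac{B}{1+\epsilon}. \tag{4.4}$$

The scalar field thus lowers the bag constant, which supports more mass. Its gradient also exerts an inward force, measured by $\Delta$. The next lemma bounds the second effect by the first.

**Lemma 5.** *Every bag-model star satisfies*

$$\Delta(r)+3K(r)\le3P\chi_s\quad(r\le r_s),\qquad K\le P\chi_s\le B/4\quad\text{everywhere}. \tag{4.5}$$

*Proof.* In the interior we use the argument behind the Heintze–Karcher inequality [14]. By (3.4), $A^{1/3}$ is concave in $\ell$. Bounding it by its tangent line gives $\int_0^\ell A\,d\ell\le3A/4\theta$. The source $S=\frac{32\pi}{3}B\eta^2(1-\chi/\epsilon)$ is positive and increases outward. Since $Ag=\int_0^\ell AS\,d\ell$, we obtain

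$$\theta g\le\tfrac34S. \tag{4.6}$$

Hence $g_\ell\ge\theta g/3$, that is, $2K\theta\le3K_\ell$. Integration gives

$$\Delta(r)+3K(r)\le4K_s-V_s. \tag{4.7}$$

In the exterior set $Z=\theta g\chi+\kappa^2x^2-g^2$. Using (3.2), $\chi_\ell=-(1+\chi)g$ and $x=\eta\chi$, we find

$$Z_\ell+\theta Z=\theta_\ell\,g\chi-\theta g^2\chi\le0 .$$

Since $AZ\to0$ at infinity, $Z\ge0$. At the surface, this and (4.6) give

$$K_s\le V_s+\tfrac34(P\chi_s-V_s),\qquad\text{that is,}\qquad 4K_s-V_s\le3P\chi_s .$$

With (4.7) this proves the first claim. Finally, $K$ is largest at the surface and $V_s<K_s$, so $K\le P\chi_s=B\eta_s(1-\eta_s)\le B/4$. ∎

### 4.2 The upper bound

Let star 2 be any bag-model star in $R^2$ gravity, with surface radius $r_s$. As star 1 take the GR stars with bag constant $\beta_c$ and central pressure $p_{1c}$.

As $p_{1c}\to0$ their radius tends to zero and $h_1\to4\beta_c<h_{2c}$, so $\max_{[0,r_s]}w_1/w_2<1$. For $p_{1c}>\Pi_c$ the maximum exceeds 1. By continuity, one of these GR stars touches star 2 on $[0,r_s]$.

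By Lemma 4(a), the contact lies in the fluid of star 1. There, using (4.4),

$$(p_1+\beta_c)[3-Y(p_1)]\ge(\Pi+\beta_c)[3-Y(\Pi)].$$

Lemma 4(c) gives $p_1\ge\Pi$. Since $\Delta_1=0$, Lemma 4(b) shows that $p_1\ge\Pi>0$ persists as $w$ grows. So star 1 reaches $w=w_s$ with $p_1\ge\Pi_s$ and $r_1\ge r_s$.

From there to its surface, $F<3/(8\pi r_s^3)$ because $y<1$. By (3.9) and (3.8),

$$M_1>w_s+\frac{8\pi}{3}r_s^3\Pi_s\ge M .$$

Scaling and (4.4) give $M_1\le M_0\sqrt{B/\beta_c}\le M_0\sqrt{1+\epsilon}$. This proves Theorem 1(i). ∎

### 4.3 The lower bound

Now let star 2 be a GR star with bag constant $B$ and $\bar p_c\le6B$. We first bound the exponent in Lemma 4(b).

**Lemma 6.** *For this star, $e^\Gamma<5/3$ over any range of $w$.*

*Proof.* Let $\sigma=\psi+\lambda$, so that $\dot\sigma=4qe^{2\lambda}$. Equations (3.5), (3.6) and (3.9) give

$$\partial_\Pi F\,dw=\frac{2(1-y)}{3-y}\,d\sigma\le\Big(\frac23-\frac49y\Big)d\sigma .$$

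Equations (3.6) and (3.7) give

$$\dot\sigma-\dot y=e^{2\lambda}\big[y(1-4q)-2v(1-y)\big].$$

The density decreases outward and $\rho\ge3p$, so $v\le m/r$ and $4q\le3z$. The first inequality implies $2v\le ye^{-2\lambda}$. Hence $2v(1-y)\le y(1-3z)\le y(1-4q)$, and therefore $dy\le d\sigma$. This yields $\int y\,d\sigma\ge y_s^2/2$ over the star.

The total increase of $\sigma$ is $\frac14\ln(1+\bar p_c/B)+\frac12\ln(1+2y_s)$. Consequently

$$\Gamma\le\tfrac16\ln7+\max_{y\ge0}\Big[\tfrac13\ln(1+2y)-\tfrac29y^2\Big].$$

The maximum is at $y=(\sqrt{13}-1)/4$. Thus $\Gamma<0.325+0.184=0.509$, whereas $\ln(5/3)>0.510$. ∎

Denote the quantities of this GR star by bars. As star 1 take the $R^2$-gravity stars of Lemma 2, and consider $\max_{[0,\bar r_s]}w/\bar w$.

By (4.4) and (4.5),

$$h+\tfrac23K\le4\Pi_c+P\big(4+\tfrac23\chi_s\big)\le4(\Pi_c+B).$$

So (3.5) gives $w\le\frac{4\pi}{3}r^3\cdot4(\Pi_c+B)$. On the other hand, $\bar w/(\frac{4\pi}{3}r^3)$ is at least the mean density of the GR star, which exceeds $4B$. The maximum is therefore below 1 for small $\Pi_c$. For large $\Pi_c$ the ratio exceeds 1 at the center. By connectedness, some $R^2$-gravity star touches the GR star. We claim that its mass exceeds $\bar M$.

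Suppose that $M\le\bar M$. Then $r_*<\bar r_s$. The contact cannot lie outside the fluid of star 1, since Lemma 4(a) would then require $2K\ge8B$, contrary to (4.5).

Write $K_*$, $\beta_*$ and $\Delta_*$ for the values at $r_*$, and define

$$E=B-\beta_*-\tfrac16K_*=(B-P)+\Delta_*-\tfrac16K_* .$$

Since $B-P=P\chi_s(2+\chi_s)$, Lemma 5 gives $B-P>\frac23\Delta_*+2K_*$. Hence

$$E>\tfrac53\Delta_*>0. \tag{4.8}$$

Using $1-y\le(3-y)/3$ in Lemma 4(a), we obtain

$$(\Pi+B-E)[3-Y(\Pi)]\ge(\bar p+B)[3-Y(\bar p)]$$

at the contact. Lemma 4(c) rules out $\Pi<\bar p$. Then $Y(\Pi)\ge Y(\bar p)$, and the same inequality gives $\Pi-\bar p\ge E$.

Lemmas 4(b) and 6 now show that, for all $w\in[w_*,M)$,

$$\Pi-\bar p\ge\tfrac35E-\Delta_* .$$

The right side is a positive constant by (4.8). But $\Pi\to0$ as $w\to M$, while $\bar p\ge0$. This contradiction proves Theorem 1(ii). ∎

### 4.4 Small coupling

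A heavy scalar is expected to act as a contact interaction, and hence as a change of the EoS. This needs proof here, because the source jumps at the surface and creates a boundary layer [8]. Define

$$H_\alpha(p)=H-32\pi\alpha\,H'\tau\Big(\mathcal B-\frac\tau8\Big). \tag{4.9}$$

**Lemma 7.** *Uniformly for $\Pi_c\in I$, the mass of a star from Lemma 2 differs by $o(\alpha)$ from that of the GR star with EoS $H_\alpha$ and central pressure $\Pi_c$.*

*Proof.* We have $x=O(\alpha)$ and $V=O(\alpha)$. Integrating (3.3) gives $K\le V+\frac14\tau_c(1-\eta_c^2)=O(\alpha)$. With Lemma 1, it follows that $y=O(r^2)$ and $\theta=2/\ell+O(\ell)$ in the fluid. The pressure is uniformly Lipschitz in $\ell$, and $r_s$ is bounded above and away from zero.

Put $U=\kappa^2\ln(1+\chi)$ and $\xi=\kappa\ell$. Both $U$ and $U_\xi$ are bounded, and (3.2) becomes

$$U_{\xi\xi}+\kappa^{-1}\theta\,U_\xi=U-\frac{8\pi}{3}\tau+O(\alpha).$$

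Take any sequence of stars with $\alpha\to0$, and a point in each. A subsequence of the profiles around these points converges in $C^1_{\rm loc}$ to a bounded solution of $\nabla^2U=U-s$. There are three cases of interest:

- At bounded $\xi$, the domain is $\mathbb R^3$ and $s$ is constant.
- Elsewhere in the bulk, the domain is $\mathbb R$ and $s$ is constant.
- At the surface, the domain is $\mathbb R$ and $s$ steps from $8\pi\tau_s/3$ to zero.

The bounded solution is unique in each case. It equals $s$ in the first two, and it takes half the inner value at the step in the third. Therefore

$$x=16\pi\alpha\tau+o(\alpha),\qquad K=o(\alpha),\qquad x_s=8\pi\alpha\tau_s+o(\alpha). \tag{4.10}$$

The first two relations hold uniformly outside any fixed neighborhood of the surface.

Integrate the first equation of (3.3) from the center to infinity. Since $x$ is monotone, an integration by parts gives

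$$\Delta(0)=\frac14\int_c^s\tau\,d(\eta^2)-V_c=\frac12\Big[\tau_cx_c-\tau_sx_s+\int_c^sx\,d\tau\Big]-V_c+O(\alpha^2).$$

By (4.10), the first term on the right and $V_c$ both equal $4\pi\alpha\tau_c^2+o(\alpha)$. Hence $\Delta(0)=o(\alpha)$.

In the bulk, (4.10) gives $\Pi=p-x(2p+\tau/4)+o(\alpha)$ and $h=H(p)(1-2x)+o(\alpha)$. Thus $h-H_\alpha(\Pi)$ is $o(\alpha)$ there, and it is $O(\alpha)$ throughout the fluid.

Now write (3.3) and (3.5) as

$$\frac{w}{r^3}=\frac{4\pi}{3r^3}\int_0^r\big[h(3-y)+2K(1-y)\big]r^2dr,\qquad \Pi=\Pi_c-\int_0^r\big[hy+2K(2+y)\big]\frac{dr}{r}.$$

The terms containing $K$ are $O(\Delta(0))$, and $y/r^2$ is a smooth function of $w/r^3$, $\Pi$ and $r^2$. These are therefore the GR equations for $H_\alpha$, with uniform errors $o(\alpha)$. By Gronwall's inequality the two solutions differ by $o(\alpha)$ on $[0,r_s]$. Here the GR solution is continued smoothly past its surface if necessary.

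Finally, $\Pi_s\le\Delta(0)=o(\alpha)$. The GR pressure gradient does not vanish at its surface, so the two radii differ by $o(\alpha)$. Equation (3.8) gives $M-w_s=o(\alpha)$, which completes the proof. ∎

*Proof of Theorem 2.* Fix $0<\tilde C<C$, and put $\nu=1-2\tilde C\alpha$. The rescaled EoS is

$$\tilde H(p)=\nu H(p/\nu)=H-2\tilde C\alpha H'\mathcal B+O(\alpha^2).$$

Comparison with (4.9) shows that $H_\alpha<\tilde H$ on $[0,\bar p_c]$ for small $\alpha$. Let star 2 be the rescaled copy of the given GR star. Its central pressure is $\nu\bar p_c$ and its mass is $\nu^{-1/2}\bar M$.

As star 1 take the GR stars for $H_\alpha$ with central pressures in $I=[\delta,2\bar p_c]$. For small $\alpha$, $H_\alpha'\ge4$ on $[0,2\bar p_c]$. Choose $\delta$, independently of small $\alpha$, so that $H_\alpha(\delta)$ is below the mean density of star 2. Then $w_1<w_2$ in star 2 at the lower end of $I$, while $h_{1c}>h_{2c}$ at the upper end. Some member of the family therefore touches star 2.

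At the contact, Lemma 4(a) gives

$$H_\alpha(p_1)[3-Y(p_1)]\ge\tilde H(p_2)[3-Y(p_2)].$$

By Lemma 4(c) and $H_\alpha<\tilde H$, this forces $p_1>p_2$. By Lemma 4(b), $p_1-p_2$ stays bounded away from zero until one of the stars ends. Star 2 must end first, so $M_1>\nu^{-1/2}\bar M$.

Lemmas 2 and 7 then provide an $R^2$-gravity star with mass at least $\bar M[1+\tilde C\alpha+o(\alpha)]$. Letting $\tilde C\to C$ proves (4.2). ∎

## 5 Summary and outlook

For bag-model matter, $R^2$ gravity supports stars heavier than any in GR at every positive coupling. The dip found numerically for hadronic matter [7] never occurs. The maximum mass is bounded by that of GR with the reduced bag constant $B/(1+64\pi\alpha B)$, and this bound gives the exact initial slope.

Numerically, $64\pi\alpha B=0.0348\,B_{60}\,\alpha/r_g^2$. For $B_{60}=1$ and $\alpha\le0.5\,r_g^2$, the constraint quoted in Ref. [6], the gain is thus positive but below $0.9\%$. A static star of $2.5M_\odot$ would require $\alpha>17r_g^2$.

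For the three pQCD equations of state tabulated in Ref. [6], the increase seen there at two couplings is now proved for all sufficiently small ones. Theorem 2 also covers the linear EoS $p=0.28(\rho-4B)$. Its GR maximum-mass star [5] has $\tau_c\simeq6.6B$, while $8\mathcal B=7B$. The maximum mass therefore rises at small $\alpha$ in the very case for which the perturbative treatment predicted a fall [4].

Several questions remain open. For the FKV equation of state we have not obtained an explicit range of $\alpha$, or a result for all $\alpha$. We have not shown that $M_{\max}$ is monotone in $\alpha$, and we do not expect the upper bound to be sharp at large coupling. Our results concern static equilibria, and the radial stability of the heavier stars requires a separate analysis.

## References

[1] E. Witten, Phys. Rev. D 30 (1984) 272.

[2] P. Haensel, J. L. Zdunik and R. Schaeffer, Astron. Astrophys. 160 (1986) 121.

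[3] A. A. Starobinsky, Phys. Lett. B 91 (1980) 99.

[4] H. Alavirad and J. M. Weller, Phys. Rev. D 88 (2013) 124034, arXiv:1307.7977.

[5] A. V. Astashenok, S. Capozziello and S. D. Odintsov, *Nonperturbative models of quark stars in $f(R)$ gravity*, arXiv:1412.5453.

[6] J. C. Jiménez, J. M. Z. Pretel, E. S. Fraga, S. E. Jorás and R. R. R. Reis, *$R^2$-gravity quark stars from perturbative QCD*, arXiv:2112.09950.

[7] S. S. Yazadjiev, D. D. Doneva, K. D. Kokkotas and K. V. Staykov, *Non-perturbative and self-consistent models of neutron stars in R-squared gravity*, arXiv:1402.4469.

[8] A. Ganguly, R. Gannouji, R. Goswami and S. Ray, arXiv:1309.3279; S. Arapoğlu, S. Çıkıntoğlu and K. Y. Ekşi, arXiv:1604.02328; S. Çıkıntoğlu, arXiv:1708.00345.

[9] *Toward a realistic Buchdahl limit in $f(R)$ theories of gravity*, arXiv:2501.07933.

[10] Y. Kumaran and I. Lopes, arXiv:2611.19510.

[11] H. Bondi, Proc. R. Soc. Lond. A 282 (1964) 303.

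[12] E. Gourgoulhon, P. Haensel, R. Livine, E. Paluch, S. Bonazzola and J.-A. Marck, *Fast rotation of strange stars*, arXiv:astro-ph/9907225.

[13] E. S. Fraga, A. Kurkela and A. Vuorinen, Astrophys. J. Lett. 781 (2014) L25.

[14] E. Heintze and H. Karcher, Ann. Sci. Éc. Norm. Supér. 11 (1978) 451.
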